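\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}

\title{The Tur\'an number of the grid:\\ a one-page proof and the sharp dependence on the side length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v c, Janzer, Sudakov and Tomon proved that $\ex(n,T\Box P)=\Theta(n^{3/2})$ for every tree $T$ and path $P$ with at least one edge each, and in particular for the $t\times t$ grid $F_t$. We give a self-contained proof in under a page. Each vertex selects exactly $d$ of its neighbours, and the only count needed is that $m$ vertices then carry $md^\ell$ walks of length $\ell$. A short additional argument shows that $\ex(n,F_t)$ is within an absolute constant factor of $\sqrt t\,n^{3/2}$ for large $n$, which answers a question of the same authors.
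\end{abstract}

\section{Introduction}

Let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. For a tree $T$ and a path $P$, the Cartesian product $T\Box P$ has one copy of $P$, called a \emph{row}, for each vertex of $T$. Corresponding vertices of two rows are joined whenever the two vertices of $T$ are adjacent. The grid $F_t$ is the product of two $t$-vertex paths.

\paragraph{Previous work.}
We know of three proofs that $\ex(n,F_t)=O_t(n^{3/2})$.
\begin{itemize}
\item Brada\v c, Janzer, Sudakov and Tomon \cite{BJST} proved that $\ex(n,T\Box P)=\Theta_{T,P}(n^{3/2})$. They use regularization, codegree cleaning, dyadic pigeonholing and the tensor power trick. For large $n$ they obtained
\[
c\sqrt t\,n^{3/2}\le \ex(n,F_t)\le e^{O(t^5)}n^{3/2}
\]
with an absolute constant $c>0$, and they asked for the correct dependence on $t$.
\item Gao, Janzer, Liu and Xu \cite{GJLX} gave a much shorter proof for the grid, the simplest one we know. It gives $\ex(n,F_t)\le 5t^{3/2}n^{3/2}$ for large $n$. They find a \emph{rich} family of paths, in which every inner vertex of every path has many replacements, and build the grid by replacing one vertex at a time. They also asked for the correct power of $t$.
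\item Wang and Yang \cite{WY} proved the bound for the product of any two trees $T,S$, with constant $O(|V(T)||V(S)|)$. They use branching random walks and conditional resampling.
\end{itemize}

\paragraph{What is new.}
Our main contribution is a simpler proof of the full theorem of \cite{BJST} (Theorems 1.1 and 1.2 there), in the following explicit form.

\begin{theorem}\label{main}
Let $T$ be a tree with $r\ge2$ vertices and $P$ a path with $t\ge 2$ vertices. For every $n\ge2$,
\[
(n/8)^{3/2}\le \ex(n,T\Box P)\le \sqrt{rt(r+t)}\;n^{3/2}.
\]
In particular, $\ex(n,F_t)\le\sqrt2\,t^{3/2}n^{3/2}$.
\end{theorem}

We take from \cite{GJLX} the idea of pruning to a rich family and then replacing one vertex at a time. The work in that approach is to show that the pruning leaves something. This means comparing the numbers of paths of different lengths in an irregular graph, which calls for a tool such as the Erd\H os--Simonovits walk inequality \cite{ES}. Two observations remove this work.
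\begin{enumerate}
\item \emph{Only out-degrees need to be equal.} Let each vertex select exactly $d$ neighbours, and follow only selected edges. In-degrees may be very uneven, but erasing a vertex of a directed walk leaves two directed walks, and both are counted exactly.
\item \emph{Walks may repeat vertices.} Every vertex of our copy, even in the first row, is obtained by a replacement. So degenerate walks never have to be estimated or removed.
\end{enumerate}
The resulting proof of the upper bound quotes no lemma. It uses no almost-regular subgraph, walk inequality, convexity or probability, and it does not need $n$ to be large. It handles every tree $T$ at no extra cost, although it does not cover the product of two arbitrary trees. The whole proof is in Section~\ref{proof}.

The same set-up also gives a new quantitative result. We prove it in Section~\ref{sharp}, which is not needed for Theorem~\ref{main}.

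\begin{theorem}\label{second}
Let $T$ and $P$ be as in Theorem~\ref{main}. If $n$ is sufficiently large in terms of $r$ and $t$, then
\[
\ex(n,T\Box P)\le 6\sqrt r\,n^{3/2}.
\]
\end{theorem}

Together with the lower bound of \cite[Section 3]{BJST} quoted above, this gives
\[
c\sqrt t\,n^{3/2}\le\ex(n,F_t)\le 6\sqrt t\,n^{3/2}\qquad(n\ge n_0(t)),
\]
which answers the question in \cite{BJST} and \cite{GJLX}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Put $k=r+t$, $q=rt$ and $d=\lceil\sqrt{kqn}\,\rceil$. Let $G$ have $n$ vertices and more than $\sqrt{kq}\,n^{3/2}$ edges, so that $e(G)>(d-1)n$. We find a copy of $T\Box P$ in $G$.

\paragraph{Step 1: select neighbours.}
Repeatedly delete vertices of degree less than $d$. This removes at most $(d-1)n$ edges, so a nonempty set $V$ of $m\le n$ vertices remains. For each $x\in V$, fix a set $N(x)\subseteq V$ of \emph{exactly} $d$ neighbours of $x$. (We do not require that $y\in N(x)$ implies $x\in N(y)$.) An \emph{$\ell$-walk} is a sequence $(x_0,\dots,x_\ell)$ in $V$, with repetitions allowed, such that $x_i\in N(x_{i-1})$ for $1\le i\le \ell$. There are exactly $md^\ell$ of them.

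\paragraph{Step 2: prune.}
Erasing an entry $x_i$ with $0<i<k$ from a $k$-walk leaves a \emph{pattern}
\[
(x_0,\dots,x_{i-1},\ast,x_{i+1},\dots,x_k).
\]
This consists of an $(i-1)$-walk and a $(k-i-1)$-walk, so there are fewer than $km^2d^{k-2}$ patterns in all. Start with all $k$-walks. While some pattern is matched by at least one and at most $q$ remaining walks, delete those walks. Each pattern is used at most once, so fewer than $qkm^2d^{k-2}\le md^k$ walks are deleted. Thus a nonempty family $\cW$ remains, and
\begin{equation}\label{rich}
\text{every pattern of a walk in $\cW$ is matched by more than $q$ walks in $\cW$.}
\end{equation}

\paragraph{Step 3: embed.}
Root $T$ and process its vertices, parents before children. For a vertex $u$ of depth $j$, where $0\le j\le r-1$, we define a walk $W_u\in\cW$ as follows. Start with a copy of the parent's walk, or with any walk in $\cW$ if $u$ is the root. For
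\[
i=j+t,\ j+t-1,\ \dots,\ j+1,
\]
in this order, \emph{choose} for position $i$ a vertex that has never been chosen before, keeping the walk in $\cW$. This is possible by \eqref{rich}, since $0<i<k$ and fewer than $rt=q$ vertices have been chosen so far. Call the final walk $W_u$, and call its entries in positions $j+1,\dots,j+t$ the row of $u$. For example, when $t=3$, a parent's row $a_1a_2a_3$ gives the child's row $b_1b_2b_3$ by
\[
(a_1,a_2,a_3,\,\cdot\,)\to(a_1,a_2,a_3,b_3)\to(a_1,a_2,b_2,b_3)\to(a_1,b_1,b_2,b_3).
\]

The rows are disjoint $t$-vertex paths in $G$. If $u$ is not the root, then when the $s$th vertex of its row was put in position $j+s$, position $j+s-1$ still held the $s$th vertex of its parent's row. These two vertices are therefore adjacent. So the rows form a copy of $T\Box P$, which proves the upper bound.

\paragraph{The lower bound.}
This is classical, since $T\Box P$ contains a $4$-cycle. For $n<8$ take one edge. For $n\ge8$, Bertrand's postulate gives a prime $p$ with $\sqrt{n/8}\le p\le\sqrt{n/2}$. The incidence graph of points and non-vertical lines in $\mathbb F_p^2$ has $2p^2\le n$ vertices, $p^3\ge(n/8)^{3/2}$ edges and no $4$-cycle. \qed

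\section{The sharp dependence on the side length}\label{sharp}

The constant in Theorem~\ref{main} is $\sqrt{kq}$. To prove Theorem~\ref{second}, we first remove the factor $k$ by replacing Step 2 with a dimension count. The recurrence in this count is the one behind the Golod--Shafarevich inequality \cite{GS}. We then show that $q=9r$ is enough in Step 3.

\begin{lemma}\label{dim}
Let $V$ be a set of $m\ge1$ vertices, with a $d$-element set $N(x)\subseteq V$ for each $x\in V$. Let $k\ge2$ and $q\ge1$ be integers with $d^2\ge4qm$, and let $\cB$ be a set of fewer than $m(d/2)^k$ $k$-walks. Then there is a nonempty family $\cW$ of $k$-walks that is disjoint from $\cB$ and satisfies \eqref{rich}.
\end{lemma}

\begin{proof}
Identify $V$ with $\{1,\dots,m\}$. Let $U_\ell$ be the space of functions $f:V^{\ell+1}\to\mathbb R$ that are supported on $\ell$-walks and satisfy
\begin{equation}\label{moment}
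\sum_{y\in V}y^s f(\dots,x_{i-1},y,x_{i+1},\dots)=0\qquad(0\le s<q)
\end{equation}
for every $0<i<\ell$ and all values of the other variables. Put $u_\ell=\dim U_\ell$, so that $u_0=m$ and $u_1=md$. We claim that
\begin{equation}\label{rec}
u_{\ell+1}\ge d\,u_\ell-qm\,u_{\ell-1}\qquad(\ell\ge1).
\end{equation}

Each equation defining $U_\ell$ involves only one value of $x_\ell$. Hence $U_\ell=\bigoplus_{y\in V} U_\ell(y)$, where $U_\ell(y)$ consists of the members supported on walks ending at $y$. Let $U'$ be the space of functions that are supported on $(\ell+1)$-walks and satisfy \eqref{moment} for $0<i<\ell$. Splitting by the last two entries $(y,z)$, a member of $U'$ amounts to an independent choice of a member of $U_\ell(y)$ for each $y\in V$ and $z\in N(y)$. So $\dim U'=d\,u_\ell$.

For $f\in U'$, $z\in V$ and $0\le s<q$, define
\[
f_{s,z}(x_0,\dots,x_{\ell-1})=\sum_{y\in V}y^sf(x_0,\dots,x_{\ell-1},y,z).
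\]
Each function $f(\,\cdot\,,y,z)$ lies in $U_{\ell-1}$, so $f_{s,z}$ does too. The space $U_{\ell+1}$ is exactly the kernel of the linear map $f\mapsto(f_{s,z})_{s,z}$ from $U'$ to $(U_{\ell-1})^{qm}$. This proves \eqref{rec}.

Since $qm\le d^2/4$, inequality \eqref{rec} shows that $u_\ell\ge\frac d2u_{\ell-1}$ implies $u_{\ell+1}\ge\frac d2u_\ell$. Therefore $u_k\ge m(d/2)^k>|\cB|$, and some nonzero $f\in U_k$ vanishes on $\cB$. Let $\cW$ be its support.

Fix a pattern of a walk in $\cW$, and let $Y\neq\emptyset$ be the set of vertices that complete it to a walk in $\cW$. Suppose that $|Y|\le q$. Then some polynomial $g$ of degree less than $q$ is nonzero at exactly one point of $Y$. Hence $\sum_y g(y)f(\dots,y,\dots)\ne0$ for this pattern, contradicting \eqref{moment}. So \eqref{rich} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Suppose that $G$ has $n$ vertices, more than $6\sqrt r\,n^{3/2}$ edges and no copy of $T\Box P$. Put $k=r+t$, $q=9r$ and $d=\lceil6\sqrt{rn}\,\rceil$. Since $e(G)>(d-1)n$, we may carry out Step 1. Note that $d^2\ge4qm$.

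Let $C=\sqrt{rt(r+t)}$. By Theorem~\ref{main}, for all $v,w\in V$ the set $N(w)\cup N(v)$ spans at most $C(2d)^{3/2}$ edges of $G$. So at most $2C(2d)^{3/2}\le6Cd^{3/2}$ of the $d^2$ two-step walks from $w$ end in $N(v)$. A uniformly random $k$-walk is generated by choosing $x_0$ uniformly from $V$ and then each $x_i$ uniformly from $N(x_{i-1})$. Consequently
\begin{equation}\label{prob}
\Pr\bigl(x_i\in N(v)\mid x_0,\dots,x_{i-2}\bigr)\le 6C/\sqrt d\qquad(v\in V,\ 2\le i\le k).
\end{equation}

Call a $k$-walk \emph{bad} if, for some $v\in V$, at least ten indices $i\in\{1,\dots,k\}$ satisfy $x_i\in N(v)$. The second, fourth, sixth, eighth and tenth such indices are at least $2$ and differ pairwise by at least $2$. Apply \eqref{prob} five times and take a union bound over $v$ and these five indices. Since $m\le d^2$, the proportion of bad walks is at most
\[
mk^5\bigl(6C/\sqrt d\,\bigr)^5\le(6Ck)^5/\sqrt d.
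\]
This is less than $2^{-k}$ when $n$ is large. Lemma~\ref{dim} then gives a nonempty family $\cW$ that contains no bad walk and satisfies \eqref{rich} with $q=9r$.

Run Step 3 with this family. We only need to check that a new vertex is always available. When we choose a vertex for position $i$, there are more than $9r$ candidates. All of them lie in $N(v)$, where $v$ is the current entry in position $i-1$. Each previously chosen vertex occupies one of the positions $1,\dots,k$, either in the current walk or in one of the at most $r-1$ finished walks. None of these walks is bad, so at most $9r$ previously chosen vertices lie in $N(v)$. Hence some candidate is new. Step 3 therefore produces a copy of $T\Box P$, a contradiction.
\end{proof}

\end{document}
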